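\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1.08in]{geometry}
\usepackage[hidelinks]{hyperref}
\usepackage{enumitem}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem*{theoremC}{Theorem C}
\newtheorem*{theoremD}{Theorem D}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\Qp}{\mathbf{Q}_p}
\newcommand{\Zp}{\mathbf{Z}_p}
\newcommand{\Cp}{\mathbf{C}_p}
\newcommand{\Fp}{\mathbf{F}_p}
\newcommand{\Fbarp}{\overline{\mathbf{F}}_p}
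\newcommand{\OO}{\mathcal O}
\DeclareMathOperator{\fil}{fil}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\Res}{Res}

\begin{document}

\title[Zeros of $p$-adic quasimodular forms]{Zeros of $p$-adic Quasimodular Forms:\\
Sharp bounds and an integral basis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass{Primary 11F33, 11F85; Secondary 11F11, 11G07.}
\keywords{$p$-adic modular forms, quasimodular forms, valence formula, Kronecker theta function, Sturm bound}

\begin{abstract}
Sebbar and Besrour determined the zeros of Katz's $p$-adic $E_2$
for $p\geq5$. Counted as in the valence formula, they number
$(p+1)/12$. We show that this is the first case of equality in a
general bound. For every prime $p$, a quasimodular form of weight
$k$, depth $s\geq1$ and level prime to $p$ has at most
$(p+1)s(k-s)/12$ zeros on the ordinary locus, in the same
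normalization. The bound is attained exactly when $s$ and $k-s$
are powers of $p$. In level one and for $p\geq5$, we find the exact
maximum in every weight, and attain it by a form whose nonelliptic
zeros are simple and unramified. We also give an explicit basis
of the quasimodular forms with $p$-integral Fourier coefficients,
and a Sturm bound for quasimodular forms.
\end{abstract}
\maketitle

\section{Introduction}

Let $p$ be a prime. By the work of Serre \cite{SerrePadic} and
Katz \cite{Katz1973}, the series
\[
 P=E_2=1-24\sum_{n\geq1}\sigma_1(n)q^n
\]
defines a $p$-adic modular form of weight two. Every quasimodular
form is therefore a $p$-adic modular form as well. Here a
quasimodular form of weight $k$ and depth $s$ is an expression
\begin{equation}\label{eq:quasi}
 f=f_0+f_1P+\cdots+f_sP^s,\qquad f_s\neq0,
\end{equation}
in which $f_i$ is a holomorphic modular form of weight $k-2i$
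and level prime to $p$, with coefficients in $\Cp$. In particular
$k\geq2s$.

We write $N(f)$ for the number of zeros of $f$ on the ordinary
locus, which we take to include the residue discs of the cusps.
Zeros are counted as in the valence formula. Thus, in level one,
the multiplicities at the elliptic invariants $j=0$ and $1728$
are divided by $3$ and $2$. In higher level, the total is divided
by the degree of the modular curve over the $j$-line. A modular
form of weight $k$ has $N(f)\leq k/12$.

Sebbar and Besrour \cite[Theorem~A]{SB} treat the form $f=P$ for
$p\geq5$. They show that its zeros have $\lfloor p/12\rfloor+1$
distinct $j$-invariants, and that the nonelliptic zeros are simple
and defined over unramified extensions of $\Qp$. With their
multiplicities at the elliptic points, the count reads
\[
 N(P)=\frac{p+1}{12}.
\]
The purpose of this paper is to extend this result from $P$ to
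all quasimodular forms.

The proof in \cite{SB} starts from the congruence
$E_{p-1}P\equiv E_{p+1}\pmod p$. Substituting it in a form of
level one gives $N(f)\leq(k+s(p-1))/12$, provided that the
reduction of the polynomial \eqref{eq:quasi} is not divisible by
$E_{p-1}P-E_{p+1}$. Without this proviso the estimate is false.
For $p=5$, one has
\[
 \frac{E_4P-E_6}{720}=\sum_{n\geq1}n\sigma_3(n)q^n
 \equiv P-P^5\pmod 5,
\]
and this form has $N=30/12$, not at most $10/12$. In general, the
$q$-expansion of $f$ may be divisible by a much higher power of $p$
than its coefficients $f_i$. The zeros then depend on $P$ modulo
high powers of $p$, and $P$ is not overconvergent \cite{CGJ}.
Our main result needs no hypothesis on the reduction of $f$.

\begin{theoremA}
Let $p$ be any prime. Every quasimodular form $f$ of weight $k$,
depth $s\geq1$ and level prime to $p$ satisfies
\[
 N(f)\leq\frac{(p+1)\,s\,(k-s)}{12}.
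\]
For given $k\geq2s\geq2$, some form attains this bound if and only
if $s$ and $k-s$ are both powers of $p$. For $p\geq5$, it is then
attained in level one.
\end{theoremA}

The form $P$ is the case $s=k-s=p^0$, and the example above is
the case $s=1$, $k-s=p$.

If only the weight is prescribed, the maximum can be found in all
cases. Put
\[
 \kappa_n=p^{\lfloor n/2\rfloor}+p^{\lceil n/2\rceil}\qquad(n\geq0).
\]
This sequence begins $2,\ p+1,\ 2p,\ p^2+p,\ 2p^2$. Define $\Phi$
on the nonnegative even integers by
\begin{equation}\label{eq:Phi}
 \Phi(0)=0,\qquad
 \Phi(k)=p^n+\Phi(k-\kappa_n)\quad\text{if }\kappa_n\leq k<\kappa_{n+1}.
\end{equation}

\begin{theoremB}
Let $p\geq5$ and let $k\geq2$ be even. The largest value of $N(f)$
among the quasimodular forms of weight $k$ and level one is
\[
 \frac{p+1}{12}\,\Phi(k).
\]
It is attained by a form whose zeros all have good reduction, and
whose nonelliptic zeros are simple, lie in distinct residue discs,
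and have $j$-invariants in finite unramified extensions of $\Qp$.
Each case of equality in Theorem~A is also attained by a form
with these properties.
\end{theoremB}

For $k=2$ these are the conclusions of Sebbar and Besrour.
Theorem~B rests on a description of all quasimodular forms with
$p$-integral $q$-expansion. For $p\geq5$, choose a set $\mathcal E$
of monomials in $E_4,E_6$ giving a basis of the finite algebra
$\Fp[E_4,E_6]/(E_{p-1},E_{p+1})$. We construct explicit
quasimodular forms $h_0=P,h_1,h_2,\ldots$ of level one and weights
$\kappa_0,\kappa_1,\kappa_2,\ldots$. For an integer $D\geq0$ with
base-$p$ expansion $\sum d_np^n$, put $H_D=\prod h_n^{d_n}$.

\begin{theoremC}
Let $p\geq5$. The products
\[
 e\,E_{p-1}^i\,H_D\qquad(e\in\mathcal E,\ i\geq0,\ D\geq0)
\]
of weight $k$ form a $\Zp$-basis of the quasimodular forms of
weight $k$ and level one with $q$-expansion in $\Zp[[q]]$.
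\end{theoremC}

Theorem~\ref{thm:basis} reads the filtration of $f$ modulo $p$,
and hence a bound for $N(f)$, from the coordinates of $f$ in this
basis. It also says when that bound is exact. Finally, we extend
the congruence $P\equiv E_{p+1}$ itself.

\begin{theoremD}
Let $p$ be any prime, and let $f$ have weight $k$, depth $s\geq1$,
level prime to $p$ and integral $q$-expansion. The reduction of $f$
is the $q$-expansion of a modular form in characteristic $p$ of
weight at most $(p+1)s(k-s)$. This bound cannot be lowered when
$s$ and $k-s$ are powers of $p$.
\end{theoremD}

Corollary~\ref{cor:Sturm} gives the corresponding extension of
Sturm's bound \cite{Sturm}.

The extremal forms are Taylor coefficients of the Kronecker theta
function \cite{Zagier} in a parameter of the formal group. Their
integrality is the Tate curve case of a principle familiar from
the work of Mazur and Tate \cite{MazurTate} and of Bannai and
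Kobayashi \cite{BK}. For $p=2,3$, the parameter is the one attached
to Hirzebruch's elliptic genera \cite{Hirzebruch}. We compute the
poles of these coefficients modulo $p$, and then compare an
arbitrary form with them by means of a resultant. Resultants are
a standard tool for multiplicity estimates, such as Nesterenko's
estimate for polynomials in $E_2,E_4,E_6$ at the cusp
\cite{Nesterenko}. The sequence $(h_n)$ is an analogue, with each
term of a single weight, of Katz's generators for divided
congruences \cite{Katz1975}. Over $\C$, counts of zeros in depth
one are due to van Ittersum and Ringeling \cite{IR}.

Section~\ref{sec:ordinary} expresses $N(f)$ in terms of poles at
the supersingular points. Section~\ref{sec:Kronecker} constructs
the extremal forms, and Section~\ref{sec:bound} proves Theorem~A.
Theorems C and B are proved in Sections~\ref{sec:basis}
and~\ref{sec:maximum}. Section~\ref{sec:congruences} contains
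Theorem~D and the question that we leave open, namely the exact
maximum when both the weight and the depth are prescribed.

\section{Quasimodular forms on the ordinary locus}\label{sec:ordinary}

Let $\OO$ be the ring of integers of $\Cp$, with valuation
$v(p)=1$. A bar denotes reduction modulo the maximal ideal. For
$M\geq3$ prime to $p$, let $X=X(M)$ be a connected component of
the compactified modular curve of full level $M$ over $\OO$. Write
$\mu_M$ for its degree over the $j$-line, $\omega$ for the Hodge
bundle, and $\mathfrak X$ for the formal scheme obtained by
removing the supersingular points of $\overline X$. We use the
following facts from \cite[Chapters~1--2 and Appendix~2]{Katz1973}
and \cite[Chapters~10 and~12]{KatzMazur}.

\begin{enumerate}[label=\textup{(\alph*)}]
\item The curve $X$ is smooth and proper, $\overline X$ is
irreducible, and $\deg\omega=\mu_M/12$. For $k\geq2$, the degree of
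$\omega^k$ is at least twice the genus. Thus $\omega^k$ has no base
point on $\overline X$, and its sections lift to $X$.
\item The Hasse invariant $A$ has weight $p-1$ and $q$-expansion
$1$. Its zeros are the $(p-1)\mu_M/12$ supersingular points, and
they are simple.
\item The series $P$ is the expansion of a section of $\omega^2$
over $\mathfrak X$.
\item A section of $\omega^k$ on the generic fiber of $X$ or of
$\mathfrak X$ is integral if and only if its $q$-expansion at the
cusp $\infty$ is integral. Its reduction is determined by the
reduced expansion.
\end{enumerate}

The series $P$ is transcendental over the ring of modular forms
\cite[Proposition~1]{KZ}. Hence \eqref{eq:quasi} defines a nonzero
section of $\omega^k$ on the generic fiber of $\mathfrak X$, for
any admissible $M$ divisible by the level. We define $N(f)$ to be
its number of zeros there, with multiplicity, divided by $\mu_M$.
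This does not depend on $M$. We write $v(f)$ for the least
valuation of a coefficient of the $q$-expansion of $f$. After
multiplication by a scalar we may suppose that $v(f)=0$.

For a rational section $\phi$ of $\omega^k$ on $\overline X$,
regular at the ordinary points and the cusps, and for a
supersingular point $x$, put
\[
 \fil_x\phi=k-(p-1)\ord_x\phi,\qquad
 \fil\phi=\max_x\fil_x\phi,
\]
with the value $-\infty$ for $\phi=0$. These numbers do not change
when $\phi$ is multiplied by $A$, so we usually suppress powers of
$A$. The number $\fil\phi$ is the usual filtration: the least
weight of a holomorphic form $A^i\phi$, $i\in\Z$. The function
$\fil_x$ is additive on products, and
\[
 \fil_x(\phi+\psi)\leq\max(\fil_x\phi,\fil_x\psi),
\]
with equality if the two terms on the right differ. For a linear
combination of finitely many sections, $\fil_x$ equals the maximum
of the individual values unless the coefficients lie in a proper
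linear subspace.

\begin{proposition}\label{prop:mean}
Let $f$ be a quasimodular form with $v(f)=0$. Then $12N(f)$ is the
mean of $\fil_x\bar f$ over the supersingular points $x$.
If $f$ is a form for $\Gamma_1(M_0)$, and $\mu$ is the index of the
image of this group in $\mathrm{PSL}_2(\Z)$, then
\begin{equation}\label{eq:cusp}
 \ord_q\bar f\leq\mu N(f).
\end{equation}
\end{proposition}

\begin{proof}
By Weierstrass preparation, $f$ has $\ord_y\bar f$ zeros in the
residue disc of an ordinary point or cusp $y$. The divisor of
$\bar f$ on $\overline X$ has degree $k\mu_M/12$, so
\[
 \mu_MN(f)=\frac{k\mu_M}{12}-\sum_x\ord_x\bar f.
\]
The first assertion follows from (b). The cusps of $X(M)$ above the
cusp $\infty$ of $\Gamma_1(M_0)$ contribute
$(\mu_M/\mu)\ord_q\bar f$ zeros, which gives \eqref{eq:cusp}.
\end{proof}

We also need to measure how close $P$ is to a root of the
polynomial \eqref{eq:quasi}.

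\begin{definition}\label{def:contact}
For $f$ of depth $s\geq1$, define quasimodular forms $f^{[m]}$ by
\[
 \sum_{i=0}^sf_i\,(P-12Y)^i=\sum_{m=0}^sf^{[m]}Y^m.
\]
Thus $f^{[0]}=f$. The \emph{contact} of $f$ is
\[
 \rho(f)=\max_{1\leq m\leq s}\frac{v(f)-v(f^{[m]})}{m}.
\]
\end{definition}

\section{The Kronecker theta function and the extremal forms}\label{sec:Kronecker}

The aim of this section is the following result.

\begin{theorem}\label{thm:extremal}
For all integers $a,b\geq0$ there is a quasimodular form $g_{a,b}$
of weight $p^a+p^b$, and of depth between $1$ and $\min(p^a,p^b)$,
such that
\[
 v(g_{a,b})=0,\qquad \rho(g_{a,b})=a+b,\qquad
 \fil_x\bar g_{a,b}=(p+1)p^{a+b}
\]
for every supersingular point $x$. In particular,
$12N(g_{a,b})=(p+1)p^{a+b}$. For $p\geq5$, the form $g_{a,b}$ has
level one and rational coefficients.
\end{theorem}

\subsection{An integral parameter}

Put $\Lambda=\Z_{(p)}[[q]]$ if $p$ is odd. If $p=2$, put
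$\Lambda=\Z_{(2)}[\zeta_3][[q]]$, where $\zeta_3$ is a primitive
cube root of unity. Call a power series in one or several variables
\emph{isobaric} if the coefficient of each monomial of degree $i$
is a modular form of weight $i$.

With $B_k$ denoting the Bernoulli numbers, the normalized Jacobi
theta function is
\begin{align*}
 \vartheta(z)&=(e^{z/2}-e^{-z/2})
 \prod_{n\geq1}\frac{(1-q^ne^z)(1-q^ne^{-z})}{(1-q^n)^2}\\
 &=z\exp\Biggl(\sum_{k=2,4,6,\ldots}\frac{B_k}{k\cdot k!}E_kz^k\Biggr);
\end{align*}
see \cite[\S3]{Zagier}. Put $T=e^z-1$. The two expressions give
\begin{equation}\label{eq:theta}
 \vartheta(z)\in e^{-z/2}\,T\,\bigl(1+T\Z[[q,T]]\bigr),\qquad
 \vartheta(z)=e^{Pz^2/24}\sigma(z),
\end{equation}
where $\sigma(z)/z=1+O(z^4)$ is isobaric.

\begin{lemma}\label{lem:parameter}
There is a series $t=t(z)$ such that $t/z$ is isobaric and
$t\in T+T^2\Lambda[[T]]$. The coefficients of $t/z$ are modular
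forms for $\mathrm{SL}_2(\Z)$ if $p\geq5$, for $\Gamma_1(2)$ if
$p=3$, and for $\Gamma_1(3)$ if $p=2$.
\end{lemma}

\begin{proof}
For $p\geq5$, put
\[
 \wp=-(\log\sigma)''=-(\log\vartheta)''+\frac P{12},\qquad
 t=-\frac{2\wp}{\wp'}.
\]
The first expression for $\wp$ shows that $t/z=1+O(z^4)$ is
isobaric. Since $d/dz=(1+T)\,d/dT$, the second expression and
\eqref{eq:theta} show that $T^2\wp$ and $-T^3\wp'/2$ lie in
$1+T\Lambda[[T]]$.

For $p=3$ let $\zeta=-1$, and for $p=2$ let $\zeta=\zeta_3$.
Following \cite{Hirzebruch}, put
\begin{equation}\label{eq:smallp}
 \frac1t=\frac1{e^z-1}+\frac{\zeta}{\zeta-1}
 -\sum_{m,n\geq1}\bigl(\zeta^ne^{mz}-\zeta^{-n}e^{-mz}\bigr)q^{mn}.
\end{equation}
For $i\geq1$, the coefficient of $z^{i-1}$ is a holomorphic
Eisenstein series of weight $i$ for the stated group. Since
$\zeta-1$ is a $p$-adic unit, $1/t$ lies in $T^{-1}+\Lambda[[T]]$.
\end{proof}

Let $t_1=t(z_1)$ and $t_2=t(z_2)$. We expand the Kronecker theta
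function in these parameters, after removing its zero and poles:
\begin{equation}\label{eq:K}
 K(t_1,t_2)=
 \frac{\vartheta(z_1-z_2)}{\vartheta(z_1)\vartheta(z_2)}\cdot
 \frac{t_1t_2}{t_1-t_2}
 =\sum_{i,j\geq0}c_{i,j}\,t_1^it_2^j.
\end{equation}
The series $K$ is symmetric and $K(t_1,0)=1$. Hence
$c_{i,j}=c_{j,i}$, $c_{0,0}=1$, and $c_{i,0}=0$ for $i\geq1$.
We define
\[
 g_{a,b}=c_{p^a,\,p^b}.
\]

\begin{lemma}\label{lem:integral}
The coefficient $c_{i,j}$ is zero or a quasimodular form of weight
$i+j$ and depth at most $\min(i,j)$. Its $q$-expansion belongs to
$\Lambda$.
\end{lemma}

\begin{proof}
The second part of \eqref{eq:theta} gives
\begin{equation}\label{eq:Kfactor}
 K=\exp\Bigl(-\frac{Pz_1z_2}{12}\Bigr)K_0(t_1,t_2),
\end{equation}
with $K_0$ isobaric of constant term $1$. Since $z/t$ is an
isobaric series in $t$, the first assertion follows.

Put $T_\nu=e^{z_\nu}-1$, so that
$e^{z_1-z_2}-1=e^{-z_2}(T_1-T_2)$. By the first part of
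\eqref{eq:theta}, the theta quotient in \eqref{eq:K} is
$(T_1-T_2)/(T_1T_2)$ times a unit of
$\Lambda[[T_1,T_2]]=\Lambda[[t_1,t_2]]$. The quotients $t_\nu/T_\nu$
and $(t_1-t_2)/(T_1-T_2)$ are units of the same ring. Hence so
is $K$.
\end{proof}

\subsection{Poles at the supersingular points}

The factor containing $P$ in \eqref{eq:Kfactor} is the exponential
of a bilinear form. This leads to a recursion modulo $p$.

\begin{proposition}\label{prop:poles}
For all $i,j\geq1$, one has $\fil\bar c_{i,j}\leq(p+1)ij$. Moreover,
\begin{equation}\label{eq:leading}
 \fil\bigl(\bar g_{a,b}-\bar c_{1,1}^{\,p^{a+b}}\bigr)<(p+1)p^{a+b}.
\end{equation}
\end{proposition}

\begin{proof}
Let $[p](t)$ be $t(pz)$, expanded in powers of $t=t(z)$. The series
$[p](t)/t$ is isobaric. Replacing $z$ by $pz$ replaces $T$ by
$(1+T)^p-1$, so $[p](t)\in\Lambda[[t]]$ and
$[p](t)\equiv t^p+O(t^{p+1})\pmod p$. Let $\beta_{j',j}$ be the
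coefficient of $t^{pj}$ in $[p](t)^{j'}$. It is an integral modular
form of weight $pj-j'$. Its $q$-expansion reduces to $1$ if $j'=j$,
and to $0$ if $j'>j$.

Now put
\[
 U=\frac{K(t_1,[p](t_2))}{K(t_1,t_2)^p}=\sum_{i,l\geq0}U_{i,l}\,t_1^it_2^l.
\]
The exponential factors from \eqref{eq:Kfactor} cancel, so $U$ is
isobaric. It also belongs to $\Lambda[[t_1,t_2]]$. Thus $U_{i,l}$
is an integral modular form of weight $i+l$, and $U_{0,0}=1$.
Comparing the coefficients of $t_1^it_2^{pj}$ in
$K(t_1,[p](t_2))=K^pU$ modulo $p$ gives
\begin{equation}\label{eq:recursion}
 \bar c_{i,j}+\sum_{1\leq j'<j}\bar c_{i,j'}\,\bar\beta_{j',j}
 =\overline U_{i,pj}+
 \sum_{\substack{1\leq i'\leq i/p\\1\leq j'\leq j}}
 \bar c_{i',j'}^{\,p}\,\overline U_{i-pi',\,p(j-j')}.
\end{equation}

We prove the first assertion by induction on $i+j$. By symmetry we
may suppose that $i\geq j$. A term of the sum on the left has
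filtration at most $(p+1)ij'+pj-j'$. This is less than $(p+1)ij$,
because $(p+1)i(j-j')>pj$. The form $\overline U_{i,pj}$ has
filtration at most $i+pj\leq(p+1)ij$, and the last inequality is
strict unless $i=j=1$. A term of the sum on the right has
filtration at most
\[
 (p+1)pi'j'+(i-pi')+p(j-j').
\]
Since $ij-pi'j'\geq(i-pi')+(j-j')$, this is at most $(p+1)ij$, with
equality only if $pi'=i$ and $j'=j$. This completes the induction.

The same estimates show that
$\fil(\bar c_{i,j}-\bar c_{i/p,j}^{\,p})<(p+1)ij$ whenever $i\geq j$
and $p\mid i$. Together with symmetry, this gives
\eqref{eq:leading} by induction on $a+b$.
\end{proof}

\begin{lemma}\label{lem:base}
One has $\fil_x\bar c_{1,1}=p+1$ at every supersingular point $x$.
\end{lemma}

\begin{proof}
Write $1/t=z^{-1}+u_1+u_2z+\cdots$. Then
\[
 \frac{t_1-t_2}{t_1t_2}=\frac{z_1-z_2}{z_1z_2}\,(1-u_2z_1z_2+\cdots),
\]
and hence $c_{1,1}=u_2-P/12$.

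For $p\geq5$ we have $u_2=0$. The assertion then follows from
$P\equiv E_{p+1}\pmod p$ and the coprimality of $E_{p-1}$ and
$E_{p+1}$ in $\Fp[E_4,E_6]$
\cite[\S1.4, Theorem~5 and Corollary~1]{SerreCong}.

For $p=2,3$, formula \eqref{eq:smallp} gives
\[
 c_{1,1}=\sum_{m,n\geq1}m\,(2-\zeta^n-\zeta^{-n})\,q^{mn}.
\]
The first term is $3q$ for $p=2$ and $4q$ for $p=3$, so
$\ord_q\bar c_{1,1}=1$. The index $\mu$ in \eqref{eq:cusp} is $4$
and $3$, respectively, that is, $12/(p+1)$. Therefore
$12N(c_{1,1})\geq p+1$. The numbers $\fil_x\bar c_{1,1}$ thus have
mean at least $p+1$, and each is at most $p+1$ by
Proposition~\ref{prop:poles}.
\end{proof}

\subsection{The contact}

\begin{proof}[Proof of Theorem~\ref{thm:extremal}]
Put $g=g_{a,b}$ and $n=a+b$. By \eqref{eq:leading} and
Lemma~\ref{lem:base}, $\fil_x\bar g=(p+1)p^n$ for every $x$. In
particular $v(g)=0$, and Proposition~\ref{prop:mean} gives $N(g)$.
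In view of Lemma~\ref{lem:integral}, it remains to show that $g$
has positive depth and contact $n$.

By \eqref{eq:Kfactor}, replacing $P$ by $P-12Y$ multiplies $K$ by
$\exp(Yz_1z_2)$. Hence $g^{[m]}$ is the coefficient of
$t_1^{p^a}t_2^{p^b}$ in $(z_1z_2)^mK/m!$. Write
$1+T=\prod_{d\geq1}(1-\alpha_dt^d)^{-1}$ with $\alpha_d\in\Lambda$
and $\alpha_1=1$. Then
\[
 z=\log(1+T)=\sum_{l\geq1}\frac{\gamma_l}{l}\,t^l,\qquad
 \gamma_l=\sum_{d\mid l}d\,\alpha_d^{l/d}\in\Lambda,
\]
and $\gamma_l\equiv1\pmod p$ when $l$ is a power of $p$.

The form $g^{[1]}$ is the sum of the terms
$\gamma_{l_1}\gamma_{l_2}\,c_{p^a-l_1,\,p^b-l_2}/(l_1l_2)$ with
$1\leq l_1\leq p^a$ and $1\leq l_2\leq p^b$. The term with
$(l_1,l_2)=(p^a,p^b)$ has valuation $-n$, and all the others have
larger valuation. Thus $v(g^{[1]})=-n$, and the depth is positive.

Let $m\geq2$. If $ab=0$, then $g^{[m]}=0$. Otherwise, each of the
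$m$ factors $z_1$ contributes an index $l<p^a$, and each factor
$z_2$ an index $l<p^b$. Therefore
\[
 v(g^{[m]})\geq-m(a-1)-m(b-1)-v(m!)>-mn.
\]
It follows that $\rho(g)=n$.
\end{proof}

\section{The bound for the number of zeros}\label{sec:bound}

If $f$ has a root closer to $P$ than every root of $g$, then the
value of $g$ at that root vanishes as often as $g$ itself. Such
zeros are zeros of the resultant of $f$ and $g$, which is a
classical modular form. The next proposition makes this precise.

\begin{proposition}\label{prop:resultant}
Let $f$ and $g$ be quasimodular forms of weights $k,k'$ and depths
$s,s'\geq1$. If $\rho(f)>\rho(g)$, then
\[
 12N(g)\leq ks'+k's-2ss'.
\]
\end{proposition}

\begin{proof}
We work in a common level $M\geq3$ and suppose that $v(g)=0$.
Choose $c\in\Cp^\times$ with $\rho(g)<v(c)<\rho(f)$, and put
\[
 \mathcal F(Z)=c'\sum_{m=0}^sf^{[m]}c^mZ^m,\qquad
 \mathcal G(Z)=\sum_{m=0}^{s'}g^{[m]}c^mZ^m.
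\]
The scalar $c'$ is chosen so that $\mathcal F$ is integral with
nonzero reduction. Since $v(c)>\rho(g)$, the polynomial
$\mathcal G$ is integral and reduces to the constant polynomial
$\bar g$. Since $v(c)<\rho(f)$, the constant term of $\mathcal F$
reduces to zero. Thus $\overline{\mathcal F}$ has degree $d\geq1$.
Let $\Sigma$ be the finite set of ordinary points and cusps of
$\overline X$ at which its leading coefficient vanishes.

We first move the zeros of $\bar g$ away from $\Sigma$. As
$k'\geq2$, fact (a) gives an integral modular form $h$ of weight
$k'$ whose reduction is nonzero and has no zero in $\Sigma$. For
$\lambda\in\OO$ outside finitely many residue classes, the
reduction of $g+\lambda h$ has no zero in $\Sigma$, and
$\fil_x(\bar g+\bar\lambda\bar h)\geq\fil_x\bar g$ for every
supersingular $x$. Then $N(g+\lambda h)\geq N(g)$. Moreover, the
resultant of $f$ and $g+\lambda h$, as polynomials in $P$, is a
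polynomial in $\lambda$ with leading coefficient
$f_s^{s'}h^s\neq0$. Adding $\lambda h$ changes only the constant
term of $\mathcal G$. We may therefore assume that $\bar g$ has no
zero in $\Sigma$ and that
\[
 \mathcal R=\Res_P(f,g)\neq0.
\]
This resultant is a holomorphic modular form of weight
$ks'+k's-2ss'$. It is a nonzero constant multiple of
$\Res_Z(\mathcal F,\mathcal G)$, since resultants are invariant
under translation of the variable and homogeneous under scaling.

Let $y$ be an ordinary point or cusp with $\bar g(y)=0$. Choose a
parameter $\xi$ on its residue disc and a generator of $\omega$
there. The coefficients of $\mathcal F$ and $\mathcal G$ become
elements of $\OO[[\xi]]$. Because $y\notin\Sigma$, the coefficient
of $Z^d$ in $\mathcal F$ is a unit. The higher coefficients are
divisible by some $\varpi\neq0$ in the maximal ideal of $\OO$, and
$\OO[[\xi]]$ is $\varpi$-adically complete. Hensel's lemma gives
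\[
 \mathcal F=\mathcal F_1\mathcal F_2,\qquad
 \mathcal F_1,\mathcal F_2\in\OO[[\xi]][Z],
\]
with $\mathcal F_1$ monic of degree $d$. Consequently
\[
 \Res_Z(\mathcal F,\mathcal G)
 =\Res_Z(\mathcal F_1,\mathcal G)\,\Res_Z(\mathcal F_2,\mathcal G),
\]
with both factors in $\OO[[\xi]]$. The first factor is the
determinant of multiplication by $\mathcal G$ on the free module
$\OO[[\xi]][Z]/(\mathcal F_1)$, so it reduces to $\bar g^{\,d}$.
By Weierstrass preparation it has $d\ord_y\bar g$ zeros in the
disc. Hence $\mathcal R$ has at least as many zeros in this disc
as $g$.

Summing over $y$ gives $N(g)\leq N(\mathcal R)$, and
$12N(\mathcal R)$ is at most the weight of $\mathcal R$.
\end{proof}

We apply the proposition twice, with $f$ in each of the two roles.

\begin{theorem}\label{thm:refined}
Let $f$ have weight $k$ and depth $s\geq1$. Put $r=k-s$, and define
$n\geq0$ by $p^n\leq rs<p^{n+1}$. Then $\rho(f)\leq n$ and
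\begin{equation}\label{eq:refined}
 12N(f)\leq\min_{\substack{a,b\geq0\\a+b=n+1}}\bigl(p^ar+p^bs\bigr).
\end{equation}
\end{theorem}

\begin{proof}
The form $g_{a,b}$ has weight $k'=p^a+p^b$ and depth $s'\leq p^a$.
Since $k\geq2s$,
\begin{equation}\label{eq:pairing}
 ks'+k's-2ss'=s'(k-2s)+k's\leq p^ar+p^bs.
\end{equation}

Choose $a$ with $p^a\leq s<p^{a+1}$. Then $a\leq n$. Put $b=n-a$
and $u=s/p^a$. As $1\leq u<p$, we have $u+p/u\leq p+1$, and so
\[
 p^ar+p^bs=\frac{rs}{u}+p^nu
 <p^n\Bigl(\frac pu+u\Bigr)\leq(p+1)p^n=12N(g_{a,b}).
\]
By Proposition~\ref{prop:resultant} and \eqref{eq:pairing}, this
excludes $\rho(f)>\rho(g_{a,b})=n$.

Now let $a+b=n+1$. Then $\rho(g_{a,b})>\rho(f)$, so
Proposition~\ref{prop:resultant} applies with the roles exchanged.
Its right side is symmetric in the two forms, and
\eqref{eq:pairing} gives \eqref{eq:refined}.
\end{proof}

\begin{proof}[Proof of Theorem~A]
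In \eqref{eq:refined}, choose $a$ with $s\leq p^a<ps$. This is
allowed, since $s<p^{n+1}$ gives $a\leq n+1$. With $u=p^a/s$, we
have $1\leq u<p$ and
\[
 12N(f)\leq rs\,u+\frac{p^{n+1}}{u}
 \leq rs\Bigl(u+\frac pu\Bigr)\leq(p+1)rs.
\]
Equality requires $rs=p^n$ and $u=1$, so that $s$ and $r$ are
powers of $p$.

Conversely, let $s=p^a$ and $k-s=p^b$ with $a\leq b$. The form
$g_{a,b}$ has weight $k$ and $12N(g_{a,b})=(p+1)s(k-s)$. Its depth
$s'$ satisfies $1\leq s'\leq s\leq k/2$, and the inequality just
proved gives $s'(k-s')\geq s(k-s)$. Hence $s'=s$.
\end{proof}

\section{An integral basis in level one}\label{sec:basis}

In this section and the next, $p\geq5$ and all forms have level
one. Put
\[
 h_n=-12\,g_{\lfloor n/2\rfloor,\lceil n/2\rceil}.
\]
Then $h_n$ has weight $\kappa_n$ and expansion in $\Z_{(p)}[[q]]$,
and $h_0=P$. For $D=\sum d_np^n$ with $0\leq d_n<p$, the product
$H_D=\prod h_n^{d_n}$ has weight $\kappa(D)=\sum d_n\kappa_n$.
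Since $-12c_{1,1}=P\equiv E_{p+1}\pmod p$, formula
\eqref{eq:leading} gives
\begin{equation}\label{eq:HD}
 \fil\bigl(\overline H_D-\overline E_{p+1}^{\,D}\bigr)<(p+1)D.
\end{equation}

In the polynomial ring $\Fp[E_4,E_6]$, the element $E_{p-1}$ is
square-free and prime to $E_{p+1}$
\cite[\S1.4, Theorem~5 and Corollary~1]{SerreCong}. The two
elements therefore form a regular sequence. It follows that the
products $eE_{p+1}^D$, with $e\in\mathcal E$ and $D\geq0$, are a
basis of $\Fp[E_4,E_6]/(E_{p-1})$, and that
\begin{equation}\label{eq:HilbertE}
 \sum_{e\in\mathcal E}Z^{\wt e}
 =\frac{(1-Z^{p-1})(1-Z^{p+1})}{(1-Z^4)(1-Z^6)}.
\end{equation}

The following statement contains Theorem~C.

\begin{theorem}\label{thm:basis}
Every quasimodular form $f$ of weight $k$ has a unique expression
\[
 f=\sum\lambda_{e,D}\;e\,E_{p-1}^i\,H_D,\qquad\lambda_{e,D}\in\Cp,
\]
where the sum is over the triples with
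$\wt e+(p-1)i+\kappa(D)=k$. One has $v(f)=\min v(\lambda_{e,D})$.

Suppose that $v(f)=0$. Let $l$ be the largest value of
$\wt e+(p+1)D$ for which $\lambda_{e,D}$ is a unit, and put
\[
 L_f=\sum_{\wt e+(p+1)D=l}\bar\lambda_{e,D}\;e\,E_{p+1}^D
 \in\Fbarp[E_4,E_6].
\]
Then $\fil\bar f=l$ and $N(f)\leq l/12$. Equality holds if and only
if $L_f$ is prime to $E_{p-1}$.
\end{theorem}

\begin{proof}
Consider any such sum $f$ with $\min v(\lambda_{e,D})=0$, and define
$l$ and $L_f$ as in the statement. By \eqref{eq:HD}, the difference
$\bar f-L_f$ has filtration less than $l$. The polynomial $L_f$ has
weight $l$ and is nonzero modulo $E_{p-1}$. As $E_{p-1}$ is
square-free, $L_f$ is nonzero at some supersingular point. Thus
$\bar f\neq0$ and $\fil\bar f=l$. More precisely, $\fil_x\bar f=l$
if $L_f(x)\neq0$, and $\fil_x\bar f<l$ otherwise.
Proposition~\ref{prop:mean} gives the assertions about $N(f)$.
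The nonvanishing of $\bar f$ proves both the linear independence of
the products and the formula for $v(f)$.

It remains to count the products. Since $p\kappa_n=\kappa_{n+2}$,
\[
 \sum_{D\geq0}Z^{\kappa(D)}
 =\prod_{n\geq0}\frac{1-Z^{\kappa_{n+2}}}{1-Z^{\kappa_n}}
 =\frac1{(1-Z^2)(1-Z^{p+1})}.
\]
Multiply this by \eqref{eq:HilbertE} and by $1/(1-Z^{p-1})$. The
number of products of weight $k$ is then seen to be the coefficient
of $Z^k$ in
\[
 \frac1{(1-Z^2)(1-Z^4)(1-Z^6)}.
\]
This is the dimension of the weight-$k$ part of $\Cp[P,E_4,E_6]$,
so the products span it.
\end{proof}

\section{The maximal number of zeros in each weight}\label{sec:maximum}

\begin{lemma}\label{lem:greedy}
For even $k\geq0$, the number $\Phi(k)$ is the maximum of
$\sum m_np^n$ over all sequences of nonnegative integers with
$\sum m_n\kappa_n\leq k$. The maximum is attained with
$\sum m_n\kappa_n=k$.
\end{lemma}

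\begin{proof}
All the $\kappa_n$ are even and $\kappa_0=2$, which gives the last
assertion. Let $\kappa_n\leq k<\kappa_{n+1}$. It suffices to show
that a maximizing sequence has $m_n\geq1$, since the maximum then
satisfies \eqref{eq:Phi}. This is clear for $n=0$. For $n\geq1$,
note that $p^i/\kappa_i$ increases with $i$. A sequence with
$m_n=0$ therefore has
\[
 \sum_im_ip^i\leq\frac{kp^{n-1}}{\kappa_{n-1}}
 <\frac{\kappa_{n+1}p^{n-1}}{\kappa_{n-1}}=p^n,
\]
and is not maximal.
\end{proof}

The next proposition separates the zeros of a form without
decreasing their number.

\begin{proposition}\label{prop:simple}
Let $g$ be a quasimodular form of weight $k\geq4$ with expansion in
$\Zp[[q]]$ and $\bar g\neq0$. There is a form $f$ of weight $k$
with the following properties.
\begin{enumerate}[label=\textup{(\roman*)}]
\item One has $N(f)\geq N(g)$. If $k\geq6$, then $f-g$ has depth at
most one.
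\item The form $f$ has no zero in the residue disc of the cusp.
\item Its nonelliptic zeros are simple, have distinct nonelliptic
reductions, and have $j$-invariants in finite unramified extensions
of $\Qp$.
\end{enumerate}
\end{proposition}

\begin{proof}
Write $k=4\alpha+6\beta+12\gamma$ with $0\leq\alpha\leq2$,
$0\leq\beta\leq1$ and $\gamma\geq0$. Let $\Delta$ be the modular
discriminant, and consider the forms
\[
 u_0=E_4^\alpha E_6^\beta\Delta^\gamma,\qquad
 u_1=E_4^{\alpha+3\gamma}E_6^\beta,\qquad
 u_2=\sum_{n\geq1}n\sigma_{k-3}(n)q^n
\]
of weight $k$. The last is a multiple of $q\,dE_{k-2}/dq$ and has
depth one if $k\geq6$. We take
\[
 f=g+\lambda_0u_0+\lambda_1u_1+\lambda_2u_2,
\]
with the $\lambda_i$ integral in a finite unramified extension
of $\Qp$.

The quotient $f/u_0$ is a function of $j$. It is analytic and
integral on every ordinary disc other than that of the cusp. This
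is clear on a nonelliptic disc, where $u_0$ is a unit. On an
ordinary disc of $X(M)$ above $j=0$, the form $E_4$ is a parameter.
The order of $f/u_0$ at its zero is at least $-2$, and is divisible
by $3$ because of the extra automorphisms. It is therefore
nonnegative. The same argument, with $E_6$, applies above $j=1728$.

Let $\psi\in\Fbarp(j)$ be the reduction of
$(g+\lambda_1u_1+\lambda_2u_2)/u_0$. Since
$\bar u_2/\bar u_1=q+\cdots$ has nonzero derivative, so has at
least one of $\bar u_1/\bar u_0$ and $\bar u_2/\bar u_0$. We can
thus choose $(\bar\lambda_1,\bar\lambda_2)$, outside finitely many
lines in $\Fbarp^2$, so that $\psi'\neq0$, the constant term of
$g+\lambda_1u_1+\lambda_2u_2$ is a unit, and no $\fil_x$ has
decreased. Excluding finitely many values of $\bar\lambda_0$
preserves the last two conditions for $f$. This gives (i) and (ii).

We also require that $-\bar\lambda_0$ be neither a critical value
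of $\psi$ nor its value at an ordinary elliptic point. The ordinary
roots of $\psi+\bar\lambda_0$ are then simple and nonelliptic. The
nonelliptic zeros of $f$ are the zeros of $f/u_0$. By Weierstrass
preparation there is exactly one above each of these roots, and it
is simple. Hensel's lemma places its $j$-invariant in a finite
unramified extension of $\Qp$.
\end{proof}

\begin{proof}[Proof of Theorem~B]
Let $f$ have weight $k$ and $v(f)=0$. By Theorem~\ref{thm:basis},
there are $e$ and $D=\sum d_np^n$ such that
$\wt e+\kappa(D)\leq k$ and
\[
 12N(f)\leq\wt e+(p+1)D\leq(p+1)\Bigl(\frac{\wt e}2+D\Bigr).
\]
Apply Lemma~\ref{lem:greedy} with $m_0=d_0+(\wt e)/2$ and $m_n=d_n$
for $n\geq1$. This gives $12N(f)\leq(p+1)\Phi(k)$.

If $(m_n)$ is a maximizing sequence with $\sum m_n\kappa_n=k$, then
$\prod h_n^{m_n}$ has weight $k$ and attains the bound, by
Theorem~\ref{thm:extremal}. For $k\geq4$, apply
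Proposition~\ref{prop:simple} to this product. For $k=2$, the form
$P$ has the required properties by \cite[Theorem~A]{SB}, and it
has no zero in the cuspidal disc because its constant term is $1$.

Finally, apply Proposition~\ref{prop:simple} to $g_{a,b}$ with
$a\leq b$ and $b\geq1$, whose weight is at least six. The resulting
form has depth at most $p^a$ and at least as many zeros as
$g_{a,b}$. It has too many zeros to be modular. By Theorem~A, it
has depth exactly $p^a$ and attains the bound.
\end{proof}

\section{Congruences and prescribed depth}\label{sec:congruences}

We return to an arbitrary prime $p$ and an arbitrary level prime
to $p$.

\subsection{Congruences with modular forms}

Theorem~A bounds the mean of the numbers $\fil_x\bar f$. Because it
holds in every level, it also bounds their maximum.

\begin{proof}[Proof of Theorem~D]
We may suppose that $\bar f\neq0$. Let $x$ be a supersingular point
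of $X(M)$, with underlying curve $E_0$, and put $l=\fil_x\bar f$.
Choose a prime $\ell\nmid pM$. The supersingular $\ell$-isogeny
graph is connected \cite{Mestre}. Hence, for some $m$, every
supersingular curve $E$ has an isogeny to $E_0$ with kernel in
$E[\ell^m]$.

Put $M'=M\ell^m$. Consider the finitely many maps
$\pi:X(M')\to X(M)$ obtained by dividing by a subgroup of
$(\Z/\ell^m\Z)^2$ and changing the induced level-$M$ structure by
an element of $\mathrm{GL}_2(\Z/M\Z)$. They are \'etale away from
the cusps. Every supersingular point $x'$ of $X(M')$ is sent to $x$
by one of them. The isogeny has degree prime to $p$, so it
identifies $\pi^*\omega$ with $\omega$. By the transformation law
of $E_2$, applied to $q$-expansions, $\pi^*P$ is a multiple of $P$
plus a modular form of weight two. Thus $\pi^*f$ is an integral
quasimodular form of weight $k$ and depth at most $s$, and its
reduction has $\fil_{x'}=l$ whenever $\pi(x')=x$.

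A general integral linear combination $F$ of the forms $\pi^*f$
therefore has $\fil_{x'}\overline F\geq l$ for every $x'$. By
Proposition~\ref{prop:mean}, $l\leq12N(F)$. If $F$ has depth
$s'\geq1$, Theorem~A gives
\[
 l\leq(p+1)s'(k-s')\leq(p+1)s(k-s).
\]
If $F$ is modular, then $l\leq k\leq(p+1)s(k-s)$. This bounds
$\fil\bar f$, and the forms $g_{a,b}$ prove the last assertion.
\end{proof}

\begin{corollary}\label{cor:Sturm}
Let $f=\sum a_nq^n$ be a quasimodular form of weight $k$ and depth
$s\geq1$ for $\Gamma_1(M_0)$, where $p\nmid M_0$. Let $\mu$ be the
index of the image of this group in $\mathrm{PSL}_2(\Z)$. If
$v(a_n)\geq c$ for all
\[
 n\leq\frac{\mu\,(p+1)\,s\,(k-s)}{12},
\]
then $v(a_n)\geq c$ for all $n$.
\end{corollary}

\begin{proof}
Otherwise $v(f)<c$. After division by a scalar of valuation $v(f)$,
the reduction of $f$ has order at $\infty$ greater than the stated
bound. This contradicts \eqref{eq:cusp} and Theorem~A.
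\end{proof}

\subsection{The maximum for a prescribed depth}

For $k\geq2s\geq2$, let $N_p(k,s)$ be the supremum of $N(f)$ over
the forms of weight $k$, depth at most $s$ and level prime to $p$.
Theorem~A determines it when $s$ and $k-s$ are powers of $p$. The
refined bound also settles depth one.

\begin{corollary}\label{cor:depth}
If $p^n\leq k-1<p^{n+1}$, then $12N_p(k,1)=k-1+p^{n+1}$. For all
$k\geq2s\geq2$,
\[
 \frac{p+1}{p^2}\,s(k-s)<12N_p(k,s)\leq(p+1)\,s(k-s).
\]
\end{corollary}

\begin{proof}
The upper bounds follow from \eqref{eq:refined} with
$(a,b)=(0,n+1)$ and from Theorem~A. One of the curves $X(3)$ and
$X(4)$ has level prime to $p$. It has genus zero, so it carries an
integral modular form $h$ of weight one whose reduction has no
supersingular zero. Then $12N(h)=1$, and the form
$g_{0,n}h^{k-1-p^n}$ attains the first bound. For the general lower
bound, let $p^a$ and $p^b$ be the largest powers of $p$ not
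exceeding $s$ and $k-s$, and take $g_{a,b}h^{k-p^a-p^b}$.
\end{proof}

For fixed $p$, the order of magnitude in Theorem~A is thus correct
for every weight and depth. We have not found the exact value in
general.

\begin{question}
What is $N_p(k,s)$ when $s\geq2$ and the integers $s$ and $k-s$ are
not both powers of $p$?
\end{question}

\end{document}
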